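\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[table]{xcolor}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\RP}{RP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A short proof for realizations with five subsquares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which partitions $(h_1,\dots,h_k)$ of $n$ list the orders of $k$ disjoint
subsquares in a latin square of order $n$? Kemp proved that for $k=5$ this
question of Fuchs is decided by ten quadratic inequalities. That proof
classifies the possible rounding errors of a rational solution into nine
patterns and corrects them with tabulated arrays. We give a short proof of the
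same theorem, in which a single rounding formula replaces both the
classification and the tables.
\end{abstract}

\section{Introduction}

Fuchs asked when a finite quasigroup can be partitioned into subquasigroups of
prescribed orders (see \cite{KD}). We work with the equivalent question for
latin squares. Write $[k]=\{1,\dots,k\}$.

\begin{definition}
A \emph{latin square} of order $n$ is an $n\times n$ array on $n$ symbols in
which no row or column repeats a symbol. A \emph{subsquare} is a subarray that
is a latin square in its own right. Two subsquares are \emph{disjoint} when
their row sets, their column sets and their symbol sets are disjoint.
\end{definition}

\begin{definition}
Let $P=(h_1,\dots,h_k)$ be a \emph{partition} of $n$, that is, a list of
positive integers with sum $n$, taken in any order. A \emph{realization} of
$P$, written $\RP(h_1\dots h_k)$, is a latin square of order $n$ having
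pairwise disjoint subsquares of orders $h_1,\dots,h_k$.
\end{definition}

\begin{example}
The shaded subsquares make the following square a realization of $(1,1,1,1,2)$.
\[
\begin{array}{|c|c|c|c|c|c|}\hline
\cellcolor{lightgray}1&5&6&3&2&4\\\hline
5&\cellcolor{lightgray}2&4&6&1&3\\\hline
6&1&\cellcolor{lightgray}3&5&4&2\\\hline
2&6&5&\cellcolor{lightgray}4&3&1\\\hline
3&4&1&2&\cellcolor{lightgray}5&\cellcolor{lightgray}6\\\hline
4&3&2&1&\cellcolor{lightgray}6&\cellcolor{lightgray}5\\\hline
\end{array}
\]
\end{example}

Heinrich \cite{Hei4} settled the question for $k\leq4$. Partitions with at most
two part sizes were settled by D\'enes and P\'asztor \cite{DP}, Heinrich
\cite{Hei82}, and Kuhl and Schroeder \cite{KS}. We will not need these results.
For an arbitrary partition and a subset $D\subseteq[k]$, put
\[
\lambda=n^2-\sum_{i=1}^kh_i^2=2\sum_{i<j}h_ih_j,
\qquad
c(D)=\Bigg(\sum_{i\in D}h_i\Bigg)\Bigg(\sum_{j\in[k]\setminus D}h_j\Bigg).
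\]
The next condition is due to Colbourn \cite{Col}. We include the counting
argument for completeness.

\begin{theorem}\label{necessary}
If an $\RP(h_1\dots h_k)$ exists, then $\lambda\geq3c(D)$ for every
$D\subseteq[k]$.
\end{theorem}

\begin{proof}
Give label $i$ to the rows, columns and symbols of the $i$th subsquare. Each
cell determines a row--column pair, a row--symbol pair and a column--symbol
pair, and every such pair comes from exactly one cell. In all, $6c(D)$ of these
pairs have exactly one label in $D$. A cell in one of the $k$ subsquares
supplies none of them, and each of the other $\lambda$ cells supplies at most
two. Hence $6c(D)\leq2\lambda$.
\end{proof}

Kuhl, McGinn and Schroeder \cite{KMS} conjectured that for $k=5$ the ten
inequalities with $|D|=3$ are also sufficient, and Kemp \cite{Kemp} proved
this. We know of no other proof. Kemp writes down a rational outline square,
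rounds it down, and records the shortfall as an edge-labelling of $K_5$. A long
case analysis leaves nine labellings, and these are corrected using five
explicit arrays.

We keep Kemp's rational solution as our starting point but round it
differently. Among five parts there are always two disjoint pairs whose members
agree in parity. Once the fifth part is set aside, this pairing gives one
rounding rule, formula \eqref{formula}, that works for every partition. The
only result used without proof is Hilton's theorem on outline squares, on which
\cite{Kemp} also relies.

\section{Constructions}

This section reduces the existence of a realization with five subsquares to the
choice of $24$ integers.

\begin{definition}
An \emph{outline square} for the partition $(h_1,\dots,h_k)$ is a function $O$
from $[k]^3$ to the non-negative integers such that, for all $i,j\in[k]$,
\begin{equation}\label{outline}
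\sum_{\ell\in[k]}O(i,j,\ell)=\sum_{\ell\in[k]}O(i,\ell,j)
=\sum_{\ell\in[k]}O(\ell,i,j)=h_ih_j.
\end{equation}
We picture $O$ as a $k\times k$ array with $O(i,j,\ell)$ copies of $\ell$ in
cell $(i,j)$.
\end{definition}

\begin{theorem}[Hilton \cite{Hil}]\label{hilton}
Let $O$ be an outline square for a partition $(h_1,\dots,h_k)$ of $n$. Then
there is a latin square of order $n$ whose rows, columns and symbols are each
divided into classes $1,\dots,k$ of sizes $h_1,\dots,h_k$, such that for all
$i,j,\ell\in[k]$ exactly $O(i,j,\ell)$ cells have their row in class $i$, their
column in class $j$ and their symbol in class $\ell$.
\end{theorem}

If $O(i,i,i)=h_i^2$ for every $i$, then the rows and columns of class $i$ meet
in a block containing only the $h_i$ symbols of class $i$, so the latin square
is a realization. Realizations are obtained in this way in \cite{KS,KMS,Kemp}.

From now on $k=5$. The values of $O$ that involve the index $5$ can be
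recovered from the others, and the next lemma records what this requires.
Eliminating variables in this way is routine; compare \cite{KL}.

\begin{definition}
Let $T$ be the set of the $24$ ordered triples of distinct elements of $[4]$.
A \emph{line through $i$ and $j$} is a set of two triples of $T$ that agree in
two positions and have the entries $i$ and $j$ there. The remaining position is
the \emph{free position} of the line. Given a function $X$ on $T$, the
\emph{weight} of a subset of $T$ is the sum of $X$ over that subset.
\end{definition}

For instance, $\{(1,2,3),(1,4,3)\}$ is a line through $1$ and $3$ with free
position $2$.

\begin{lemma}\label{completion}
Let $X$ be a function from $T$ to the non-negative integers. Suppose that,
whenever $\{i,j,\ell,m\}=[4]$,
\begin{enumerate}
\item[\textup{(a)}] every line through $i$ and $j$ has weight at most $h_ih_j$;
\item[\textup{(b)}] for each $p\in[3]$, the six triples with $i$ in position
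$p$ have total weight $h_i(h_j+h_\ell+h_m-h_5)$.
\end{enumerate}
Then an $\RP(h_1\dots h_5)$ exists.
\end{lemma}

\begin{proof}
Let $O=X$ on $T$, let $O(i,i,i)=h_i^2$ for $i\in[5]$, and let $O=0$ on triples
with exactly two equal entries. Every other triple consists of $5$ and two
distinct elements $i,j\in[4]$. Replacing its $5$ by each element of
$[4]\setminus\{i,j\}$ in turn gives a line through $i$ and $j$. Define $O$ on
the triple to be $h_ih_j$ minus the weight of that line. This is non-negative
by (a).

Each sum in \eqref{outline} fixes two entries of a triple and varies the third.
It has the right value by construction if the fixed entries are equal or both
lie in $[4]$. Suppose instead that they are $5$ and some $i\in[4]$, with $i$ in
position $p$. The sum then has one term for each element of
$[4]\setminus\{i\}=\{j,\ell,m\}$, and the three corresponding lines partition
the six triples of $T$ with $i$ in position $p$. By (b), the sum is
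\[
h_i(h_j+h_\ell+h_m)-h_i(h_j+h_\ell+h_m-h_5)=h_ih_5.
\]
So $O$ is an outline square with $O(i,i,i)=h_i^2$ for all $i$, and
Theorem~\ref{hilton} gives a realization.
\end{proof}

\section{Sufficiency for $k=5$}

We first restate the inequalities in terms of integers. Kemp's rational outline
square \cite{Kemp} takes the value $(\lambda-3c(D))/6$ on each ordering of a
$3$-set $D$. In the notation below this value is $q(D)/2+r/6$, and
\eqref{identity} is Kemp's calculation of its cell sums.

\begin{lemma}\label{integers}
Suppose that $\lambda\geq3c(D)$ for every $3$-subset $D$ of $[5]$. Then there
are non-negative integers $q_1,\dots,q_4$ and $r\in\{0,1,2\}$ such that,
whenever $\{i,j,\ell,m\}=[4]$,
\begin{align}
q_\ell+q_m+r&\leq2h_ih_j,\label{pair}\\
q_j+q_\ell+q_m+r&=h_i(h_j+h_\ell+h_m-h_5).\label{point}
\end{align}
Moreover, $q_i$ and $q_j$ have the same parity if $h_i$ and $h_j$ do.
\end{lemma}

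\begin{proof}
Write $\lambda=3t+r$ with $t$ an integer and $r\in\{0,1,2\}$. For each $3$-set
$D$ put $q(D)=t-c(D)$. This integer is at least $-r/3$, so it is non-negative.

The number $c(D)$ is the sum of $h_uh_v$ over the pairs $\{u,v\}$ that $D$
separates. Fix distinct $i,j\in[5]$. Of the three $3$-sets containing
$\{i,j\}$, none separates $\{i,j\}$ and exactly two separate any other given
pair. Their values of $c$ therefore add up to $\lambda-2h_ih_j$, and so
\begin{equation}\label{identity}
r+\sum_{\substack{D\supset\{i,j\}\\|D|=3}}q(D)=2h_ih_j.
\end{equation}

For $m\in[4]$ let
\[
q_m=q([4]\setminus\{m\})=t-(h_m+h_5)(n-h_m-h_5).
\]
The last expression gives the statement on parity. Dropping the term
$q(\{i,j,5\})$ from \eqref{identity} gives \eqref{pair}. Finally, add
\eqref{identity} for the pairs $\{i,j\}$, $\{i,\ell\}$ and $\{i,m\}$, and
subtract it for $\{i,5\}$. The terms with $5\in D$ cancel, leaving twice
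\eqref{point}.
\end{proof}

\begin{theorem}[Kemp \cite{Kemp}]\label{main}
Let $(h_1,\dots,h_5)$ be a partition of $n$. An $\RP(h_1\dots h_5)$ exists if
and only if
\[
n^2-\sum_{i=1}^5h_i^2\geq
3\Bigg(\sum_{i\in D}h_i\Bigg)\Bigg(\sum_{j\in[5]\setminus D}h_j\Bigg)
\]
for every $D\subseteq[5]$ with $|D|=3$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{necessary}, so assume the inequalities. Any three
integers include two of the same parity. Using this twice, we may reorder the
parts so that $h_1\equiv h_2$ and $h_3\equiv h_4\pmod2$. Put $1'=2$, $2'=1$,
$3'=4$ and $4'=3$. Take $q_1,\dots,q_4$ and $r$ from Lemma~\ref{integers}, so
that $q_m\equiv q_{m'}\pmod 2$ for all $m\in[4]$. Fix $e_1,e_2,e_3\in\{0,1\}$
with $e_1+e_2+e_3=r$.

For a triple $\tau\in T$, let $m$ be the element of $[4]$ that it omits, and
let $p$ be the position of $m'$ in $\tau$. Call $\tau$ even or odd according to
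the parity of the permutation $(\tau_1,\tau_2,\tau_3,m)$ of $[4]$, and set
\begin{equation}\label{formula}
X(\tau)=\begin{cases}
\lfloor(q_m+e_p)/2\rfloor,&\text{if $\tau$ is even,}\\
\lceil(q_m+e_p)/2\rceil,&\text{if $\tau$ is odd.}
\end{cases}
\end{equation}
These are non-negative integers. We verify the two conditions of
Lemma~\ref{completion}.

\medskip\noindent\textbf{Condition (a).}
Consider a line through $i$ and $j$, where $\{i,j,\ell,m\}=[4]$. Let $p$ be its
free position and $a,b$ the other two positions. One of its triples omits
$\ell$ and the other omits $m$. Their permutations differ by a transposition,
so \eqref{formula} rounds up for one and down for the other.

If $j=i'$, then $m=\ell'$, and both triples use $e_p$ in \eqref{formula}. As
$q_\ell\equiv q_m\pmod2$, the two roundings cancel, and the weight of the line
is exactly
\begin{equation}\label{exact}
\tfrac12(q_\ell+q_m)+e_p.
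\end{equation}
If $j\neq i'$, then $\{\ell',m'\}=\{i,j\}$. Thus one triple uses $e_a$ and the
other uses $e_b$, and the weight is at most $\tfrac12(q_\ell+q_m+e_a+e_b+1)$.

Both $2e_p$ and $e_a+e_b+1$ are at most $r+1$. So in either case \eqref{pair}
shows that the weight is at most $h_ih_j+\tfrac12$. Being an integer, it is at
most $h_ih_j$.

\medskip\noindent\textbf{Condition (b).}
Fix $i\in[4]$ and a position $p$. Write $[4]=\{i,i',\ell,m\}$ and
$[3]=\{p,a,b\}$. Of the six triples with $i$ in position $p$, two omit $i'$.
These differ by a transposition, so their total weight is $q_{i'}+e_p$. The
other four form two lines through $i$ and $i'$, with free positions $a$ and
$b$. By \eqref{exact}, their total weight is $q_\ell+q_m+e_a+e_b$. The six
triples together have weight
\[
q_{i'}+q_\ell+q_m+r=h_i(h_{i'}+h_\ell+h_m-h_5),
\]
by \eqref{point}.

Lemma~\ref{completion} now provides an $\RP(h_1\dots h_5)$.
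\end{proof}

\begin{example}
For $(h_1,\dots,h_5)=(3,3,2,2,4)$ we have $\lambda=154$, $r=1$ and
$(q_1,q_2,q_3,q_4)=(2,2,3,3)$. With $(e_1,e_2,e_3)=(1,0,0)$, the proof produces
the outline square below, in which $\ell{:}x$ stands for $x$ copies of $\ell$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{|c|c|c|c|c|}\hline
1{:}9 & 3{:}1,\ 4{:}2,\ 5{:}6 & 2{:}2,\ 4{:}1,\ 5{:}3
      & 2{:}1,\ 3{:}2,\ 5{:}3 & 2{:}6,\ 3{:}3,\ 4{:}3\\\hline
3{:}2,\ 4{:}1,\ 5{:}6 & 2{:}9 & 1{:}1,\ 4{:}2,\ 5{:}3
      & 1{:}2,\ 3{:}1,\ 5{:}3 & 1{:}6,\ 3{:}3,\ 4{:}3\\\hline
2{:}2,\ 4{:}1,\ 5{:}3 & 1{:}2,\ 4{:}1,\ 5{:}3 & 3{:}4
      & 1{:}1,\ 2{:}1,\ 5{:}2 & 1{:}3,\ 2{:}3,\ 4{:}2\\\hline
2{:}2,\ 3{:}1,\ 5{:}3 & 1{:}2,\ 3{:}1,\ 5{:}3 & 1{:}1,\ 2{:}1,\ 5{:}2
      & 4{:}4 & 1{:}3,\ 2{:}3,\ 3{:}2\\\hline
2{:}5,\ 3{:}3,\ 4{:}4 & 1{:}5,\ 3{:}4,\ 4{:}3 & 1{:}4,\ 2{:}3,\ 4{:}1
      & 1{:}3,\ 2{:}4,\ 3{:}1 & 5{:}16\\\hline
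\end{array}
\]
\end{example}

\end{document}
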